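\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{xcolor}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}
\usepackage[noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\cut}{e_{\circ\bullet}}
\newcommand{\defn}[1]{\emph{\color{blue} #1}}

\title{Edge cuts of highly connected simplicial polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
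We prove that if the graph of a simplicial polytope of dimension $d \ge 4$ is $\kappa$-vertex-connected, then each of its nontrivial minimum edge cuts has at least $\max\{(d+1)\kappa/2,\ (d+2)\kappa/2-2d+4\}$ edges.
The case $\kappa = d$ is the bound $d(d+1)/2$ of Pilaud, Pineda-Villavicencio and Ugon.
We construct polytopes showing that our bound is optimal up to an additive term depending only on $d$.
It is exactly optimal when $\kappa = 2d$, and also when $d = 4$ and $\kappa \ge 10$.
For flag polytopes, we obtain the optimal bound $2(d-1)^2$.
\end{abstract}

\maketitle

\section{Introduction}

A \defn{$d$-polytope} is a $d$-dimensional convex hull of a finite point set.
Its faces of dimension $d-1$ and $d-2$ are its \defn{facets} and \defn{ridges}, and its vertices and edges form its \defn{graph}.
It is \defn{simplicial} if each facet is a simplex, in which case we identify its proper faces with their vertex sets.
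A \defn{missing face} is then an inclusion-minimal set of vertices contained in no facet, and the polytope is \defn{flag} if every missing face has two vertices.
We refer to~\cite{Gru03,Zie95} for background on polytopes.

A graph is \defn{$\kappa$-connected} if it has more than $\kappa$ vertices and stays connected after deleting fewer than $\kappa$ of them.
A partition $V_\circ \sqcup V_\bullet$ of its vertices into two nonempty parts defines the \defn{edge cut} $\E(V_\circ,V_\bullet)$, which consists of the edges meeting both parts.
The cut is \defn{trivial} if one part is a single vertex, and \defn{minimum} if no edge cut has fewer edges.
The graph is \defn{$k$-edge-connected} if all its edge cuts have at least $k$ edges.
We refer to~\cite{BM08} for background on graphs.

The graph of a $d$-polytope is $d$-connected by Balinski's theorem~\cite{Bal61}.
For simplicial polytopes of dimension $d \ge 3$, Pilaud, Pineda-Villavicencio and Ugon~\cite{PPU} showed that edge cuts are much larger than this guarantees: if $|V_\bullet| \ge d$, then $\E(V_\circ,V_\bullet)$ has at least $m(2d+1-m)/2$ edges, where $m = \min(d,|V_\circ|)$.
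They deduced that nontrivial minimum edge cuts have at least $d(d+1)/2$ edges, and attained this value for all $d \ge 4$.
To our knowledge, this has remained the best known bound.
Their extremal polytopes are connected sums, so they can be disconnected by deleting $d$ vertices.
Many simplicial polytopes are better connected: this is forced by the absence of large missing faces~\cite{Ath11,Bal17}, and every connectivity $\kappa \ge d$ occurs when $d \ge 4$ (see for instance~\cite{Pin26}).
Our main result shows that edge cuts grow in proportion to the vertex connectivity.

\begin{theorem*}
Let $V_\circ \sqcup V_\bullet$ be a partition of the vertices of a simplicial $d$-polytope whose graph is $\kappa$-connected.
\begin{enumerate}
\item If $d \ge 3$ and both parts have at least $\kappa$ vertices, then $\E(V_\circ,V_\bullet)$ has at least $(d+1)\kappa/2$ edges.
\item If $d \ge 4$ and both parts have at least $(d+2)\kappa/2$ vertices, then $\E(V_\circ,V_\bullet)$ has at least $(d+2)\kappa/2 - 2d + 4$ edges.
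\end{enumerate}
\end{theorem*}

For $\kappa = d$, Part~(i) is the case $m = d$ of the theorem of~\cite{PPU}.
It is strictly stronger as soon as the graph is $(d+1)$-connected and both parts have more than $d$ vertices, and the bound of Part~(ii) is larger still for $\kappa > 4d-8$.
We add nothing to~\cite{PPU} when a part has fewer than $d$ vertices, a case which never occurs for nontrivial minimum edge cuts.
Both of our bounds apply to these cuts.

\begin{corollary*}
In a simplicial polytope of dimension $d \ge 4$ with a $\kappa$-connected graph, a nontrivial minimum edge cut has at least $\max\{(d+1)\kappa/2,\ (d+2)\kappa/2-2d+4\}$ edges.
\end{corollary*}

To discuss optimality, let $\lambda(d,\kappa)$ be the least size of a nontrivial minimum edge cut among all simplicial $d$-polytopes with a $\kappa$-connected graph.
Thus $\lambda(d,d) = d(d+1)/2$ for $d \ge 4$ by~\cite{PPU}.
We determine $\lambda(d,\kappa)$ up to an error independent of $\kappa$.

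\begin{theorem*}
For all $\kappa \ge d \ge 4$, we have
\[
-2d+4 \le \lambda(d,\kappa) - (d+2)\kappa/2 \le d(d-2)/2.
\]
Moreover, $\lambda(d,2d) = d(d+1)$ for all $d \ge 4$, and $\lambda(4,\kappa) = 3\kappa-4$ for all $\kappa \ge 10$.
\end{theorem*}

The exact value of $\lambda(d,\kappa)$ remains open in general.
For flag polytopes we have an exact answer, asymptotically four times the bound of~\cite{PPU}.

\begin{corollary*}
The graph of a flag $d$-polytope with $d \ge 3$ and minimum degree $\delta$ is $\min\{\delta, 2(d-1)^2\}$-edge-connected.
The value $2(d-1)^2$ is optimal for all $d \ge 4$.
\end{corollary*}

We close the introduction with a word on the proofs and on what they borrow.
The first bound combines Menger's theorem with a local count from~\cite{PPU}, and does not need the Lower Bound Theorem.
For the second bound, we locate two separating cycles of ridges, which we call walls, and charge their edges to disjoint paths crossing the cut.
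To count the edges of a wall, we use the bipartite rigidity of Kalai, Nevo and Novik~\cite{KNN16} and Fogelsanger's decomposition of minimal cycles~\cite{Fog88}.
Closely related results on colored cycles are due to Oba~\cite{Oba23,Oba24}; see \cref{rem:Oba}.
Our constructions glue cyclic polytopes as in~\cite{PPU} and repeatedly subdivide edges as in~\cite{Pin26}.

\section{Graphs with many triangles}
\label{sec:triangles}

We begin with the first bound, whose proof is purely graph-theoretical.
Throughout the paper, given a partition $V_\circ \sqcup V_\bullet$,
\begin{itemize}
\item the vertices of $V_\circ$ are \defn{white} and those of $V_\bullet$ are \defn{black},
\item the edges of $\E(V_\circ,V_\bullet)$ are the \defn{cut edges}, and $\cut$ is their number,
\item $c(z)$ is the number of cut edges at a vertex $z$, and $z$ is \defn{deep} if $c(z) = 0$.
\end{itemize}
The following count is taken from~\cite[Lem.~9]{PPU}.

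\begin{lemma}
\label{lem:local}
If a cut edge $uw$ lies in $\tau$ triangles, then $c(u)+c(w) \ge \tau+2$.
In particular, $c(u)+c(w) \ge d+1$ in a simplicial $d$-polytope with $d \ge 3$.
\end{lemma}

\begin{proof}
The edge $uw$ contributes $2$ to the sum, and for each triangle $uwz$ one of $uz$ and $wz$ is a cut edge.
In a $d$-polytope, each edge lies in at least $d-1$ faces of dimension $2$.
\end{proof}

\begin{proposition}
\label{prop:triangles}
Consider a $\kappa$-connected graph in which each edge lies in at least $\tau$ triangles.
If $|V_\circ|, |V_\bullet| \ge \kappa$, then $\cut \ge (\tau+2)\kappa/2$.
In particular, $\cut \ge (d+1)\kappa/2$ if this is the graph of a simplicial $d$-polytope with $d \ge 3$.
\end{proposition}

\begin{proof}
By Menger's theorem, there are $\kappa$ vertex-disjoint paths from $V_\circ$ to $V_\bullet$.
Picking a cut edge on each gives disjoint cut edges $u_1w_1, \dots, u_\kappa w_\kappa$.
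By \cref{lem:local},
\[
2\cut = \sum_z c(z) \ge \sum_{i=1}^{\kappa} \big(c(u_i)+c(w_i)\big) \ge (\tau+2)\kappa. \qedhere
\]
\end{proof}

Both parameters $\kappa$ and $\tau$ increase when large missing faces are excluded.
For $s \ge 1$, set $\kappa_s(d) := d-1+\lceil (d-1)/s \rceil$.
We use the following theorem of Balletti, whose case $s = 1$ is due to Athanasiadis~\cite{Ath11}.

\begin{theorem}[{\cite[Cor.~8]{Bal17}}]
\label{thm:Balletti}
If the missing faces of a simplicial $d$-polytope with $d \ge 2$ have at most $s+1$ vertices, then its graph is $\kappa_s(d)$-connected.
\end{theorem}

\begin{corollary}
\label{coro:missing}
Assume that the missing faces of a simplicial $d$-polytope with $d \ge 3$ have at most $s+1$ vertices.
If $|V_\circ|, |V_\bullet| \ge \kappa_s(d)$, then
\[
\cut \ge \kappa_s(d)\big(\kappa_s(d-1)+2\big)/2.
\]
For flag polytopes, this reads $\cut \ge 2(d-1)^2$ whenever $|V_\circ|, |V_\bullet| \ge 2d-2$.
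\end{corollary}

\begin{proof}
If $M$ is a missing face of the vertex figure at $z$, then $M$ or $M \cup \{z\}$ is a missing face of the polytope.
Hence \cref{thm:Balletti} applies to the vertex figures, whose vertices thus have degree at least $\kappa_s(d-1)$.
In other words, each edge of the polytope lies in at least $\kappa_s(d-1)$ triangles.
Now apply \cref{prop:triangles}.
\end{proof}

\section{Simplicial polytopes}
\label{sec:polytopes}

In this section, $P$ is a simplicial $d$-polytope with vertex partition $V_\circ \sqcup V_\bullet$.
We prove the second bound in the following local form.

\begin{theorem}
\label{thm:main}
Let $d \ge 4$.
If a deep white vertex $x$ and a deep black vertex $y$ are joined by $\kappa$ internally disjoint paths, then $\cut \ge (d+2)\kappa/2 - 2d + 4$.
\end{theorem}

\begin{remark}
This implies Part~(ii) of the theorem of the introduction.
Indeed, if some part has no deep vertex, then $\cut$ is at least the size of that part.
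Otherwise, Menger's theorem provides the $\kappa$ paths.
\end{remark}

\subsection{Walls and their graphs}
\label{subsec:walls}

We use chains modulo $2$.
A \defn{$k$-chain} is a finite set of $k$-simplices, that is, of sets of size $k+1$, and chains are added by symmetric difference.
The boundary $\partial$ is reduced, so that a $0$-cycle is a set of an even number of vertices.
A cycle is \defn{minimal} if it is nonempty and no nonempty proper subset is a cycle.
Every cycle is a disjoint union of minimal cycles, and a nonempty $k$-cycle with $k \ge 0$ has at least $k+2$ vertices.

Fix $n \ge 2$, and let $Y$ be an $n$-chain in which each simplex has one white vertex and $n$ black vertices.
Its \defn{graph} $H(Y)$ is the bipartite graph on the vertices of $Y$ where a white and a black vertex are adjacent if they lie in a common simplex of $Y$.
For a white vertex $u$, let $Y_u$ be the $(n-1)$-chain of all black sets $T$ with $T \cup \{u\} \in Y$.
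Sorting the simplices of the boundary by their white vertex, if any, we see that
\begin{equation}
\label{eq:cycle}
\partial Y = 0
\quad\iff\quad
\textstyle\sum_u Y_u = 0 \ \text{ and } \ \partial Y_u = 0 \text{ for all white } u.
\end{equation}
If $Y$ is a minimal cycle, we call it an \defn{$n$-wall}.

\begin{proposition}
\label{prop:wall}
For $n \ge 2$, the graph of an $n$-wall with $z_\circ$ white and $z_\bullet$ black vertices has at least $nz_\circ + 2z_\bullet - 2n$ edges.
\end{proposition}

\begin{remark}
\label{rem:Oba}
For a wall that is a homology sphere, this is the case $h_{(0,1)} \le h_{(1,1)}$ of Oba's inequalities on flag $h$-numbers~\cite[Thm.~1.2]{Oba24}, and the algebraic results of that paper extend to cycles.
We thus claim no novelty for the inequality itself.
Since our walls can be singular, we give an elementary proof of the form we need.
\end{remark}

The proof uses the $(2,n)$-rigidity of~\cite{KNN16}.
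Let $H$ be a bipartite graph with at least two white vertices.
A \defn{placement} of $H$ assigns $t_u \in \R$ to each white vertex $u$ and $q_w \in \R^n$ to each black vertex $w$.
A \defn{motion} assigns $\alpha_u \in \R^n$ to each white vertex $u$ and $(\beta_w,\gamma_w) \in \R^2$ to each black vertex $w$, subject to
\begin{equation}
\label{eq:motion}
\langle \alpha_u, q_w \rangle = \beta_w + t_u \gamma_w
\qquad\text{for all edges } uw \text{ of } H.
\end{equation}
Any $\xi, \eta \in \R^n$ define the \defn{trivial} motion $\alpha_u = \xi + t_u\eta$, $\beta_w = \langle \xi, q_w\rangle$, $\gamma_w = \langle \eta, q_w\rangle$.
A placement is \defn{generic} if its coordinates are algebraically independent over $\mathbb{Q}$.
At a generic placement, the space of motions has the least dimension among all placements, and the trivial motions form a subspace of dimension $2n$.
We say that $H$ is \defn{rigid} if all motions at a generic placement are trivial.
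We need the following versions of the gluing and contraction lemmas of~\cite{KNN16}.

\begin{lemma}
\label{lem:rigid}
\begin{enumerate}
\item A complete bipartite graph with exactly two white vertices is rigid.
\item The union of two rigid graphs with two common white vertices is rigid.
\item If two white vertices $u, u'$ of $H$ have at least $n$ common neighbors, and the graph $H'$ obtained by identifying them is rigid, then $H$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
At a generic placement, for any two white vertices $u,u'$, a motion determines a unique pair $(\xi,\eta)$ with $\alpha_u = \xi + t_u\eta$ and $\alpha_{u'} = \xi + t_{u'}\eta$.
This proves~(ii).
It also proves~(i), since the two equations~\eqref{eq:motion} at a black vertex $w$ then force $\beta_w = \langle \xi, q_w\rangle$ and $\gamma_w = \langle \eta, q_w\rangle$.

For~(iii), lift a generic placement of $H'$ to $H$, so that $t_u = t_{u'}$.
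For any motion of $H$, the vector $\alpha_u - \alpha_{u'}$ is orthogonal to $q_w$ for all common neighbors $w$ of $u$ and $u'$.
These $q_w$ span $\R^n$, so $\alpha_u = \alpha_{u'}$.
The motions of $H$ at this placement are thus those of $H'$, and form a space of dimension $2n$.
At a generic placement of $H$, the dimension is therefore at most $2n$.
\end{proof}

\begin{proof}[Proof of \cref{prop:wall}]
It suffices to show that $H(Z)$ is rigid for every $n$-wall $Z$, since the system~\eqref{eq:motion} has $nz_\circ + 2z_\bullet$ unknowns and one equation per edge.
We use induction on the number of white vertices.

By~\eqref{eq:cycle}, there are distinct white vertices $u, u'$ with $Z_u \cap Z_{u'} \ne \varnothing$.
Let $D \subseteq Z$ consist of the simplices $T \cup \{u\}$ and $T \cup \{u'\}$ for $T \in Z_u \cap Z_{u'}$.
The graph $H(D)$ is complete bipartite with two white vertices, so it is rigid by \cref{lem:rigid}\,(i).
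If $Z = D$, which is the case when $Z$ has only two white vertices, we are done.

Otherwise, replacing $u'$ by $u$ maps $Z \ssm D$ bijectively onto a chain $Z'$.
We have $Z'_u = Z_u + Z_{u'}$, and $Z'_z = Z_z$ for all white $z \notin \{u,u'\}$, so $Z'$ is a cycle by~\eqref{eq:cycle}.
Partition $Z'$ into minimal cycles $Z^1, \dots, Z^r$.
These are $n$-walls with fewer white vertices than $Z$, so their graphs are rigid by induction.

Let $Y^i \subseteq Z \ssm D$ be the preimage of $Z^i$.
Then $Y^i_u + Y^i_{u'} = Z^i_u$, and $Y^i_z = Z^i_z$ for all white $z \notin \{u,u'\}$.
Applying~\eqref{eq:cycle} to $Z^i$, we get
\[
\textstyle\sum_z Y^i_z = 0,
\qquad
\partial Y^i_z = 0 \text{ for } z \notin \{u,u'\},
\qquad
\partial Y^i_u = \partial Y^i_{u'}.
\]
As $Y^i$ is a nonempty proper subset of the minimal cycle $Z$, it is not a cycle.
Hence the $(n-2)$-cycle $\partial Y^i_u = \partial Y^i_{u'}$ is nonempty, and has at least $n$ vertices.
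All of them are common neighbors of $u$ and $u'$ in $H(Y^i)$.
Identifying $u$ and $u'$ turns $H(Y^i)$ into $H(Z^i)$, so $H(Y^i)$ is rigid by \cref{lem:rigid}\,(iii).

Finally, $H(Z)$ is the union of the rigid graphs $H(D), H(Y^1), \dots, H(Y^r)$, which all contain $u$ and $u'$.
It is thus rigid by \cref{lem:rigid}\,(ii).
\end{proof}

\subsection{Counting along paths}
\label{subsec:paths}

We first show that deep vertices of opposite colors are separated by a wall.

\begin{lemma}
\label{lem:separation}
Let $d \ge 4$, let $x$ be a deep white vertex and let $y$ be a deep black vertex.
There is a $(d-2)$-wall $Z$, formed by ridges of $P$, such that every path from $x$ to $y$ contains a vertex of $Z$.
\end{lemma}

\begin{proof}
Let $A$ be the set of facets of $P$ with at most one white vertex.
A ridge of $\partial A$ lies in one facet with at most one white vertex and in another with at least two, so it has exactly one white vertex.
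Hence the cycle $\partial A$ is a disjoint union of $(d-2)$-walls $Z^1, \dots, Z^r$.
The boundary of $P$ being a $(d-1)$-sphere, each $Z^i$ is the boundary of a set $A^i$ of facets, and the cycle $A + A^1 + \dots + A^r$ contains either no facet or all of them.

Fix facets $F_x \ni x$ and $F_y \ni y$.
The first is entirely white and the second is entirely black, so $A$ contains exactly one of them.
By parity, so does some $A^i$, and we take $Z := Z^i$.

Any two facets containing a vertex $z$ are linked by a sequence of facets in which consecutive members share a ridge containing $z$.
So if $z$ is not a vertex of $Z = \partial A^i$, the facets containing $z$ are all in $A^i$ or all outside $A^i$.
Since adjacent vertices lie in a common facet, a path from $x$ to $y$ avoiding $Z$ would force $F_x$ and $F_y$ to be both in $A^i$ or both outside $A^i$, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
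Let $\pi_1, \dots, \pi_\kappa$ be the paths.
Pick a cut edge $u_iw_i$ on $\pi_i$, with $u_i$ white and $w_i$ black.
These edges avoid $x$ and $y$, so they are disjoint.

Let $Z$ be the wall of \cref{lem:separation}, and let $H := H(Z)$.
All edges of $H$ are cut edges, and in particular $x$ and $y$ are not in $H$.
Give weight $d-2$ to the white vertices of $H$, weight $2$ to its black vertices, and weight $0$ to all other vertices of $P$.
Let $\omega_i$ be the total weight of $\pi_i$, and let $\varepsilon_i$ be the number of cut edges at $u_i$ that are not in $H$.
By \cref{prop:wall}, $H$ has at least $\sum_i \omega_i - 2(d-2)$ edges.
As the white vertices $u_i$ are distinct, it follows that
\[
\cut \ge \sum_{i=1}^\kappa (\omega_i + \varepsilon_i) - 2(d-2).
\]
For each $i$, there are three possibilities:
\begin{itemize}
\item if $u_i$ is not in $H$, then $\varepsilon_i = c(u_i)$, and $\omega_i \ge 2$ since $\pi_i$ meets $H$ and $d \ge 4$,
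\item if $u_i$ is in $H$ but the edge $u_iw_i$ is not, then $\omega_i \ge d-2$ and $\varepsilon_i \ge 1$,
\item if the edge $u_iw_i$ is in $H$, then $\omega_i \ge d$.
\end{itemize}
In all cases, $\omega_i + \varepsilon_i \ge f(u_i)$, where $f(z) := \min\{c(z)+2,\ d-1\}$.
This proves the first of the two inequalities
\begin{equation}
\label{eq:two}
\cut \ge \sum_{i=1}^\kappa f(u_i) - 2(d-2)
\qquad\text{and}\qquad
\cut \ge \sum_{i=1}^\kappa f(w_i) - 2(d-2).
\end{equation}
The second follows from the same argument with the two colors exchanged.

It remains to check that $f(u_i) + f(w_i) \ge d+2$.
Both terms are at least $3$, so this holds if one of them equals $d-1$.
Otherwise, their sum is $c(u_i)+c(w_i)+4 \ge d+5$ by \cref{lem:local}.
Adding the two inequalities~\eqref{eq:two} thus gives $2\cut \ge (d+2)\kappa - 4(d-2)$.
\end{proof}

\begin{remark}
Convexity plays no role in the proofs of \cref{prop:triangles,thm:main}, which apply equally to triangulations of the $(d-1)$-sphere.
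\end{remark}

\subsection{Edge connectivity}
\label{subsec:connectivity}

We now verify that nontrivial minimum edge cuts satisfy the hypotheses of both bounds.
Let $\delta$ be the minimum degree of the graph of $P$.

\begin{lemma}
\label{lem:deep}
If $d \ge 3$ and $\E(V_\circ,V_\bullet)$ is a nontrivial minimum edge cut, then each part contains a deep vertex, and hence has more than $\delta$ vertices.
\end{lemma}

\begin{proof}
We have $\cut \le \delta$ by minimality.
Suppose that no white vertex is deep, and let $u$ be white.
The cut edges at $u$, together with one cut edge at each white neighbor of $u$, are at least $\delta$ distinct edges, so they exhaust the cut.
Hence every white vertex other than $u$ has exactly one black neighbor.
Since $u$ is arbitrary and $|V_\circ| \ge 2$, this holds for every white vertex.

Now let $w$ be the black end of a cut edge.
If all neighbors of $w$ were white, the edges at $w$ would exhaust the cut, and no edge would leave the nonempty set $V_\bullet \ssm \{w\}$.
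So $w$ has neighbors of both colors.
The graph of the vertex figure at $w$ is connected, so there is a triangle $wu'w'$ with $u'$ white and $w'$ black.
Then $u'$ has two black neighbors, a contradiction.
The black part is handled symmetrically.
\end{proof}

\begin{corollary}
\label{coro:minimum}
For $\kappa \ge d \ge 4$, we have $\lambda(d,\kappa) \ge \max\{(d+1)\kappa/2,\ (d+2)\kappa/2-2d+4\}$.
\end{corollary}

\begin{proof}
Since $\delta \ge \kappa$, \cref{lem:deep} allows us to apply \cref{prop:triangles}.
With Menger's theorem, it also allows us to apply \cref{thm:main}.
\end{proof}

\begin{corollary}
\label{coro:flag}
In a flag $d$-polytope with $d \ge 3$, a nontrivial minimum edge cut has at least $2(d-1)^2$ edges.
Hence the graph is $\min\{\delta,2(d-1)^2\}$-edge-connected.
\end{corollary}

\begin{proof}
Combine \cref{lem:deep,coro:missing}, noting that $\delta \ge 2d-2$ by \cref{thm:Balletti}.
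\end{proof}

\section{Constructions of small edge cuts}
\label{sec:constructions}

Our examples are built with two classical operations, both of which turn simplicial $d$-polytopes into simplicial $d$-polytopes.
\begin{enumerate}
\item The \defn{connected sum} glues two polytopes along a facet of each, following any prescribed bijection between the vertices of these facets; see~\cite[Exm.~8.41]{Zie95}.
The glued facet disappears and all other proper faces survive.
\item The \defn{stellar subdivision} of a face $F$ with $|F| \ge 2$ adds a vertex $z$ and replaces each facet $G \supseteq F$ by the facets $(G \ssm \{z'\}) \cup \{z\}$ for $z' \in F$; see~\cite{ES74}.
The faces not containing $F$ survive.
To \defn{subdivide an edge $N$ times} is to turn it into a path with $N$ inner vertices by successive stellar subdivisions.
Each inner vertex is then adjacent to every vertex that formed a triangular face with the edge.
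\end{enumerate}

\subsection{From capped partitions to minimum cuts}
\label{subsec:capped}

We say that a partition is \defn{capped} by a white vertex $x$ and a black vertex $y$ if the neighbors of each of them are exactly the other vertices of its color.
The next lemma makes both parts highly connected without changing the cut.

\begin{lemma}
\label{lem:boost}
Let $d \ge 4$.
If a simplicial $d$-polytope has a capped partition whose cut contains $\kappa$ disjoint edges, then $\lambda(d,\kappa) \le \cut$.
\end{lemma}

\begin{proof}
Fix $N > \cut$, so that $N > \kappa$.
Let $L$ be the graph of the vertex figure at $x$, which is a connected graph on $V_\circ \ssm \{x\}$.
We add white vertices in two steps.

First, treat the edges $zz'$ of $L$ one after the other.
Choose a facet of the current polytope containing the triangle $xzz'$, which survives all connected sums since $d \ge 4$.
Along this facet, glue the cyclic $d$-polytope with vertices $1, \dots, d+N$ by its facet $\{1,\dots,d\}$, matching $z,x,z'$ with $1,2,3$.
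Let $K_{zz'}$ be the set of the $N$ new vertices.
By Gale's evenness condition, any two vertices of the cyclic polytope are adjacent, and $\{1,2,i\}$ and $\{2,3,i\}$ are faces for all $i > d$.
Thus $K_{zz'}$ is a clique, and each of its vertices forms a triangular face with $xz$ and with $xz'$.

Second, for each vertex $z$ of $L$, subdivide the edge $xz$ $N$ times, and let $S_z$ be the set of new vertices.
A triangle made of $xz$ and a vertex of $K_{zz'}$ is not affected by the subdivisions of the other edges.
So in the end, each vertex of $K_{zz'}$ is adjacent to $x$, $z$, $z'$ and to all of $S_z \cup S_{z'}$.

These operations only modify facets whose vertices are all white, and only delete the edges $xz$, so the cut is unchanged.
Deleting fewer than $N$ white vertices spares a vertex in each $K_{zz'}$ and in each $S_z$.
As $L$ is connected, the white vertices therefore induce an $N$-connected graph.
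We then treat $y$ in the same way.

In the resulting polytope, deleting fewer than $\kappa$ vertices leaves both parts connected and spares one of the $\kappa$ disjoint cut edges.
So its graph is $\kappa$-connected.
Any other edge cut splits one of the two parts, and thus has at least $N > \cut$ edges.
Our cut is therefore minimum, and it is nontrivial.
\end{proof}

In a capped partition, we call a black vertex $w$ \defn{exposed} if there is a white ridge $T$ such that $T \cup \{x\}$ and $T \cup \{w\}$ are facets.
Exposed white vertices are defined symmetrically, using $y$ and a black ridge.

\begin{lemma}
\label{lem:exposed}
Let $d \ge 4$.
If a simplicial $d$-polytope has a capped partition with at least $\kappa$ exposed vertices, then $\lambda(d,\kappa) \le \cut + \kappa$.
\end{lemma}

\begin{proof}
For an exposed black vertex $w$, perform the stellar subdivision of the corresponding ridge $T$, and color the new vertex white.
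Its neighbors are $T \cup \{x,w\}$, and no edge is lost since $|T| \ge 3$.
So the partition remains capped, and the cut gains one edge, from the new vertex to $w$.
Only the two facets containing $T$ are modified, so the other exposed vertices remain exposed.
Exposed white vertices are treated symmetrically.
Doing this for $\kappa$ exposed vertices adds $\kappa$ disjoint edges to the cut, and \cref{lem:boost} applies.
\end{proof}

Most of our capped partitions arise as follows.
Let $Q$ be a simplicial $(d-1)$-polytope with vertices $u_1, \dots, u_n$, where $d \ge 3$.
Its \defn{double} is obtained from the bipyramid over $Q$ with apices $x$ and $y$ by the stellar subdivisions of the edges $yu_1, \dots, yu_n$, in this order.
Call the new vertices $w_1, \dots, w_n$.
We color $x$ and the $u_i$ white, and $y$ and the $w_i$ black.

\begin{lemma}
\label{lem:double}
This partition is capped, and $\cut$ is the number of vertices plus the number of edges of $Q$.
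If $i$ and $j$ are the smallest and largest indices in a facet of $Q$, then $w_i$ and $u_j$ are exposed.
\end{lemma}

\begin{proof}
Consider a facet of $Q$ with indices $i_1 < \dots < i_{d-1}$.
Its cone with apex $x$ is untouched, while its cone with apex $y$ is replaced by the facets
\[
\{y, w_{i_1}, \dots, w_{i_{d-1}}\}
\quad\text{and}\quad
\{w_{i_1}, \dots, w_{i_r}, u_{i_r}, \dots, u_{i_{d-1}}\} \ \text{ for } 1 \le r \le d-1.
\]
So the partition is capped, and its cut edges are the $w_iu_i$ together with the $w_iu_j$ such that $i < j$ and $u_iu_j$ is an edge of $Q$.
The facets with $r = 1$ and $r = d-1$ show that $w_{i_1}$ and $u_{i_{d-1}}$ are exposed.
\end{proof}

\subsection{Prescribed connectivity}
\label{subsec:prescribed}

Together with \cref{coro:minimum}, the next three propositions prove the second theorem of the introduction.

\begin{proposition}
For all $\kappa \ge d \ge 4$, we have $\lambda(d,\kappa) \le (d+2)\kappa/2 + d(d-2)/2$.
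\end{proposition}

\begin{proof}
Let $p := \lceil \kappa/2 \rceil$ and $n := p+d-2$, so that $n \ge d$.
Start from a $(d-1)$-simplex with vertices $u_1, \dots, u_d$.
For $j = d+1, \dots, n$, stack $u_j$ on the facet $\{u_{j-d+1}, \dots, u_{j-1}\}$, that is, perform the stellar subdivision of this facet.
The resulting $(d-1)$-polytope $Q$ has $(d-1)n - \binom{d}{2}$ edges.
The index sets of its facets include the intervals $[1,d-1]$ and $[p,n]$, and the sets $[i,i+d-1] \ssm \{i+1\}$ for $1 \le i \le p-1$.
By \cref{lem:double}, the $2p \ge \kappa$ vertices $w_1, \dots, w_p$ and $u_{d-1}, \dots, u_n$ are exposed in the double of $Q$, whose cut has $dn - \binom{d}{2}$ edges.
\cref{lem:exposed} now gives
\[
\lambda(d,\kappa) \le dn - {\textstyle\binom{d}{2}} + \kappa = dp + d(d-3)/2 + \kappa \le (d+2)\kappa/2 + d(d-2)/2. \qedhere
\]
\end{proof}

\begin{proposition}
For all $d \ge 4$, we have $\lambda(d,2d) \le d(d+1)$.
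\end{proposition}

\begin{proof}
Color two opposite facets of the $d$-dimensional cross-polytope white and black, and stack $x$ on the first and $y$ on the second.
This is a capped partition with $d(d-1)$ cut edges.
Each of the $2d$ original vertices forms a facet with its $d-1$ neighbors of the other color, and is thus exposed.
We conclude by \cref{lem:exposed}.
\end{proof}

\begin{proposition}
For all $\kappa \ge 10$, we have $\lambda(4,\kappa) \le 3\kappa-4$.
\end{proposition}

\begin{proof}
Let $Q$ be a $3$-polytope with $\kappa-2$ edges, for instance a pyramid over a polygon, with a vertex stacked on one triangle if $\kappa$ is odd.
By Euler's formula, $Q$ and its dual $Q^*$ have $\kappa$ vertices in total.
Every combinatorial type of $3$-polytope has an \defn{antiprism}~\cite[Thm.~3.4]{Dob17}; see also~\cite{Bro85}.
This is a $4$-polytope whose facets are disjoint copies of $Q$ and $Q^*$, and the convex hulls of $F \cup F^*$, where $F$ is a nonempty proper face of $Q$ and $F^*$ is its dual face.

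Add a vertex $x$ just beyond the facet $Q$ and a vertex $y$ just beyond the facet $Q^*$.
Color $x$ and the vertices of $Q$ white, and all others black.
Each facet is now a tetrahedron or a pyramid over a $2$-face of $Q$ or $Q^*$.
Pulling all vertices~\cite[Sec.~5.2]{Gru03} yields a simplicial polytope whose boundary triangulates the previous one without new vertices.
The only new edges are diagonals of $2$-faces of $Q$ and $Q^*$, so the partition is capped.
Its cut edges correspond to the $2(\kappa-2)$ vertex--facet incidences of $Q$.

For a $2$-face $F$ of $Q$, any triangle in the triangulation of $F$ forms a facet with $x$ and another with the vertex $F^*$, so $F^*$ is exposed.
Symmetrically, the vertices of $Q$ are exposed.
By \cref{lem:exposed}, we obtain $\lambda(4,\kappa) \le 2(\kappa-2)+\kappa$.
\end{proof}

\subsection{Small missing faces}
\label{subsec:flag}

We finally turn to the optimality of \cref{coro:missing,coro:flag}.
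We need the following well-known property of edge subdivisions.

\begin{lemma}
\label{lem:subdivision}
For $s \ge 1$, the stellar subdivision of an edge preserves the property that all missing faces have at most $s+1$ vertices.
\end{lemma}

\begin{proof}
Let $F$ be the edge and $z$ the new vertex.
A missing face avoiding $z$ is $F$ or an old missing face.
Consider a missing face $M \cup \{z\}$ with $z \notin M$.
Then $M$ is an old face, $M \cup F$ is not, and $(M \ssm \{z'\}) \cup F$ is an old face for every $z' \in M$.
So $M \cup F$ contains an old missing face, which must strictly contain $M$.
Hence $|M|+1 \le s+1$.
\end{proof}

\begin{proposition}
\label{prop:missingOptimal}
The bound of \cref{coro:missing} is attained whenever $s = 1$ or $s$ does not divide $d-2$.
\end{proposition}

\begin{proof}
Write $d-1 = qs+r$ with $1 \le r \le s$.
Following~\cite[Exm.~9]{Bal17}, let $Q$ be the direct sum of $q$ simplices of dimension $s$ and one simplex of dimension $r$.
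It has $d+q = \kappa_s(d)$ vertices, and its missing faces are the vertex sets of the summands.
By \cref{lem:subdivision}, the missing faces of its double have at most $s+1$ vertices.
We count the cut edges with \cref{lem:double}.
If $s = 1$, then $Q$ is a cross-polytope and $\cut = 2(d-1) + 2(d-1)(d-2) = 2(d-1)^2$.
If $s$ does not divide $d-2$, then $r \ge 2$, so the graph of $Q$ is complete and $\kappa_s(d-1) = \kappa_s(d)-1$.
Hence $\cut = \kappa_s(d)(\kappa_s(d)+1)/2$, as required.
\end{proof}

\begin{proposition}
For every $d \ge 4$, some flag $d$-polytope has a nontrivial minimum edge cut with exactly $2(d-1)^2$ edges.
\end{proposition}

\begin{proof}
Start from the double of the $(d-1)$-dimensional cross-polytope, and fix $N > 2(d-1)^2$.
The vertex figure at $x$ is a cross-polytope, in which we choose three pairs of opposite vertices $\{z_1,z_1'\}$, $\{z_2,z_2'\}$ and $\{z_3,z_3'\}$.
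All new vertices below are colored white.

Subdivide $xz_1$ once, and call the new vertex $x'$.
The facets containing $x$ or $x'$ are now the unions of an edge of the path $z_1x'xz_1'$ with a facet of the cross-polytope on the remaining white vertices.
Every white vertex other than $x', z_1', z_2, z_2'$ forms a triangular face with $x'z_2$, while these four form triangular faces with $xz_3$.
Moreover, $\{x',z_2,x,z_3\}$ is a face.

Next, subdivide $x'z_2$ and then $xz_3$, each $N$ times, creating vertex sets $S$ and $S'$.
Then each vertex of $S$ is adjacent to all of $S'$, and every other white vertex is adjacent to all of $S$ or to all of $S'$.
So the white vertices induce an $N$-connected graph.
The cut is unchanged, since we only modified white facets.

Proceed likewise at $y$, whose vertex figure is also a cross-polytope.
The resulting polytope is flag by \cref{lem:subdivision}.
Its cut has $2(d-1)^2$ edges, while every other edge cut splits one of the parts and thus has at least $N$ edges.
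\end{proof}

\end{document}
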